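\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathbf M}
\newcommand{\F}{\mathbf F}
\newcommand{\bP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\set}{set}

\title[Homomorphisms and extensions]{Homomorphisms and extensions between dual immaculate $0$-Hecke modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$0$-Hecke algebra, dual immaculate function, immaculate tableau, Ext-group, rigid module}
\subjclass[2020]{20C08, 05E05, 05E10}

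\begin{document}

\begin{abstract}
Let $\V_\alpha$ be the indecomposable $H_n(0)$-module that Berg, Bergeron, Saliola, Serrano, and Zabrocki attached to the dual immaculate function $\mathfrak S^*_\alpha$. We determine $\Hom_{H_n(0)}(\V_\alpha,\V_\beta)$ and $\Ext^1_{H_n(0)}(\V_\alpha,\V_\beta)$ for all compositions $\alpha$ and $\beta$. Each dimension counts an explicit set of immaculate tableaux of shape $\beta$ and content $\alpha$. This solves a problem of Choi, Kim, Nam, and Oh. The rules extend to skew shapes and give cancellation-free formulas for $\Hom$ and $\Ext^1$ between any two induction products of skew dual immaculate modules.
\end{abstract}

\maketitle

\section{Introduction}

Norton \cite{Nor} showed that the simple modules $\F_\alpha$ of the $0$-Hecke algebra $H_n(0)$, and their projective covers $\bP_\alpha$, are indexed by the compositions of $n$. The quasisymmetric characteristic \cite{DKLT,KT} sends $\F_\alpha$ to a fundamental quasisymmetric function, so one can look for modules behind the other bases of the ring of quasisymmetric functions. For the dual immaculate basis $\{\mathfrak S^*_\alpha\}$ of \cite{BBSSZ14}, an analogue of the Schur basis, indecomposable modules $\V_\alpha$ were found in \cite{BBSSZ15}. Modules for skew shapes were introduced in \cite{LOP}.

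Since $H_n(0)$ is far from semisimple, it is natural to ask how these modules map to and extend one another. The first extension groups between simple modules were computed in \cite{DHT,Fay}. Choi, Kim, Nam, and Oh \cite{CKNO} constructed minimal projective and injective presentations of $\V_\alpha$ and obtained $\Ext^1$ between $\V_\alpha$ and any simple module. They also proved that, for $\beta\le_l\alpha$ in the lexicographic order, the groups
\[
\Hom_{H_n(0)}(\V_\alpha,\V_\beta)\quad\text{and}\quad \Ext^1_{H_n(0)}(\V_\alpha,\V_\beta)
\]
vanish, apart from the scalar endomorphisms. They left both groups open for $\beta>_l\alpha$, and asked in \cite[Section 7(c)]{CKNO} for a combinatorial description of the first. Later work has treated filtrations of $\V_\alpha$ \cite{LO} and isomorphisms between weak Bruhat interval modules \cite{LYY}, but we know of none that determines these groups.

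In this paper we determine both groups for every pair. Let $L$ and $\ell$ be the lengths of $\alpha$ and $\beta$, and let $k$ be the last index with $\beta_k>1$, or $k=1$ if there is none. In an immaculate tableau, let $d_j$ be the number of the lowest row containing $j$.

The first main result (Theorem~\ref{thm:hom}) says that $\dim\Hom_{H_n(0)}(\V_\alpha,\V_\beta)$ is the number of immaculate tableaux of shape $\beta$ and content $\alpha$ such that
\[
\text{the first column is } 1,2,\dots,\ell
\quad\text{and}\quad k>d_{\ell+1}>d_{\ell+2}>\dots>d_L .
\]

The second main result (Theorem~\ref{thm:ext}) says that $\dim\Ext^1_{H_n(0)}(\V_\alpha,\V_\beta)$ is the number of immaculate tableaux of the same shape and content such that, for some $1\le r<k$,
\[
\text{the first column is } 1,\dots,r,r+2,\dots,\ell+1,\quad d_{r+1}=r,
\quad\text{and}\quad k>d_{\ell+2}>\dots>d_L .
\]
In particular, the direct sum of all $\V_\alpha$ with $\alpha$ of a fixed length is rigid.

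Both results hold when $\beta$ is replaced by a skew shape. This leads to the third main result (Theorem~\ref{thm:prod}), a positive formula for $\Hom$ and $\Ext^1$ between arbitrary induction products of skew dual immaculate modules. Direct sums of these products form a class that is closed under induction and restriction.

The proofs treat $\V_\alpha$ as a universal highest weight module for the raising operators of the $0$-Schur algebra \cite{KT,JS}. Two ingredients are adapted from \cite{CKNO}: the universal property restates their generators of the syzygy of $\V_\alpha$, and our embedding of $\V_\beta$ into an injective module is a variant of their injective hull. The new step is to find all highest weight vectors in the image and in the cokernel of that embedding. It rests on a vanishing lemma for the largest letter (Lemma~\ref{lem:drag}).

Section~\ref{sec:pre} fixes notation and introduces the raising operators. Sections~\ref{sec:hom} and~\ref{sec:ext} state the two tableau rules, and Section~\ref{sec:prod} treats induction products. The two rules are proved in Section~\ref{sec:proofs}. We close with the questions that remain open.

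\section{Preliminaries}\label{sec:pre}

We work over $\mathbb C$, although the proofs are valid over any field. We write $[s,t]=\{s,\dots,t\}$ and $[t]=[1,t]$. A \emph{weak composition} may have zero parts.

\subsection{The $0$-Hecke algebra}
The algebra $H=H_n(0)$ is generated by idempotents $\pi_1,\dots,\pi_{n-1}$ satisfying the braid relations. We omit it from the symbols $\Hom$ and $\Ext$. For a composition $\delta$ of $n$, let $\set(\delta)\subseteq[n-1]$ be its set of proper partial sums and $\delta^{\mathrm r}$ its reverse. On the one-dimensional module $\F_\delta$, the generator $\pi_i$ acts by $0$ if $i\in\set(\delta)$ and by $1$ otherwise.

By \cite[Section 4]{Fay}, $H$ is a Frobenius algebra with Nakayama automorphism $\phi:\pi_i\mapsto\pi_{n-i}$. Thus projective modules are injective, and $\bP_\delta$ is the injective hull of $\F_{\delta^{\mathrm r}}$. For every finite-dimensional module $Y$ we therefore have
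\begin{equation}\label{eq:inj}
\dim\Hom(Y,\bP_\delta)=[Y:\F_{\delta^{\mathrm r}}].
\end{equation}

A weak composition $\gamma$ of $n$ cuts $[n]$ into consecutive \emph{blocks}. Let $\pi_\gamma\in H$ be the idempotent attached to the longest permutation that preserves each block.

\subsection{Word modules and immaculate tableaux}
Our letters are integers. Let $\M_\gamma$ be the span of the words of content $\gamma$, on which $\pi_i$ acts by putting the $i$th and $(i+1)$st letters in weakly decreasing order. Then $\M_\gamma\cong H\pi_\gamma$, and $\pi_\gamma$ corresponds to the weakly increasing word $v_\gamma$.

A \emph{word module} is a quotient of some $\M_\gamma$ by a submodule spanned by words. The remaining words form a basis. Filtering by the number of inversions shows that each basis word $w$ contributes one composition factor $\F_\delta$, where $\set(\delta)=\{i: w_i<w_{i+1}\}$.

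A \emph{skew shape} is a pair $\theta=(\mu;\beta)$ of a weak composition $\mu$ and a possibly empty composition $\beta=(\beta_1,\dots,\beta_\ell)$. Its rows are numbered from top to bottom by consecutive integers. The rows numbered $\dots,-1,0$ have the lengths listed in $\mu$ and have no box in the first column. The rows $1,\dots,\ell$ have lengths $\beta_1,\dots,\beta_\ell$ and start in the first column. We identify $\beta$ with $(\emptyset;\beta)$. An \emph{immaculate tableau} of shape $\theta$ is a filling by positive integers whose rows increase weakly and whose first column increases strictly.

\begin{definition}
The word module $\V_\theta$ has as basis the words in which each letter $a$ occurs as often as row $a$ of $\theta$ has boxes, and in which the first occurrences of $1,\dots,\ell$ come in this order.
\end{definition}

The $i$th letter of a basis word records the row of $i$ in a standard immaculate tableau. For $\theta=\beta$ this is the module of \cite{BBSSZ15}. In general it is the skew module of \cite{LOP} for the dual immaculate action.

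\subsection{Weight spaces and raising operators}
For a module $M$ and a weak composition $\gamma=(\gamma_1,\dots,\gamma_L)$ of $n$, put
\[
M[\gamma]=\pi_\gamma M\cong\Hom(\M_\gamma,M).
\]
Suppose $\gamma_{i+1}>0$, and let $\gamma'$ be obtained from $\gamma$ by moving one unit from $\gamma_{i+1}$ to $\gamma_i$. The \emph{raising operator} $e_i:M[\gamma]\to M[\gamma']$ is multiplication by $\pi_{\gamma'}$. We write $e_{[s,t]}=e_se_{s+1}\cdots e_t$.

The space $\M_\nu[\gamma]$ is spanned by the words that decrease weakly on each block. We regard such a word as an \emph{array} $B=(B_1,\dots,B_L)$ of multisets of letters, called its \emph{columns}, and we call $\gamma$ its \emph{weight}. Then
\begin{equation}\label{eq:raise}
e_i\text{ moves one largest letter of $B_{i+1}$ to $B_i$.}
\end{equation}
The \emph{terms} of a vector are the basis elements that occur in it with nonzero coefficient.

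\begin{lemma}\label{lem:gen}
Let $s\le t$ and $\gamma_{t+1}>0$. The submodule of $\M_\gamma$ generated by $e_{[s,t]}v_\gamma$ is spanned by the words in which the first $t+1$ precedes every letter of $[s,t]$.
\end{lemma}

\begin{proof}
The set of these words is stable under every $\pi_i$. It contains $e_{[s,t]}v_\gamma$, which is obtained from $v_\gamma$ by moving one $t+1$ to the left of all letters that are at least $s$.

Conversely, take a word in the set. Undoing a descent keeps it in the set, unless the descent consists of the first $t+1$ followed by a letter of $[s,t]$. After undoing all other descents repeatedly, we arrive at $e_{[s,t]}v_\gamma$. Each step is reversed by some $\pi_i$.
\end{proof}

From now on $\alpha=(\alpha_1,\dots,\alpha_L)$ is a composition of $n$, and
\[
K(M)=\{x\in M[\alpha]: e_ix=0\text{ for }1\le i<L\}
\]
is the space of \emph{highest weight vectors} of weight $\alpha$. Lemma~\ref{lem:gen} with $s=t$ gives $\V_\alpha=\M_\alpha/\sum_iHe_iv_\alpha$; compare \cite[Lemma 6.2]{CKNO}. Hence, naturally in $M$,
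\begin{equation}\label{eq:univ}
\Hom(\V_\alpha,M)\cong K(M).
\end{equation}

\section{A tableau rule for $\Hom_{H_n(0)}(\V_\alpha,\V_\theta)$}\label{sec:hom}

Let $\theta=(\mu;\beta)$ be a skew shape with $n$ boxes, let $\ell$ be the length of $\beta$, and put
\[
k=\max\bigl(\{1\}\cup\{r:\beta_r>1\}\bigr).
\]
For an immaculate tableau of shape $\theta$ and content $\alpha$, let $d_j$ be the largest number of a row containing $j$. A chain of inequalities in which no $d_j$ occurs is regarded as true.

\begin{definition}
Such a tableau has \emph{degree $0$} if its first column consists of the elements of $[\ell]$ and
\[
k>d_{\ell+1}>d_{\ell+2}>\dots>d_L .
\]
\end{definition}

\begin{theorem}[proved in Subsection~\ref{sub:hom}]\label{thm:hom}
The dimension of $\Hom(\V_\alpha,\V_\theta)$ is the number of immaculate tableaux of shape $\theta$, content $\alpha$, and degree $0$.
\end{theorem}

\begin{example}
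We write the rows of a tableau from top to bottom, separated by slashes. For $\alpha=(1,1,3,2)$ and $\beta=(2,3,2)$, the tableaux of degree $0$ are $13/244/33$ and $14/234/33$. So the space of homomorphisms has dimension $2$. Indeed, one checks from \eqref{eq:raise} that
\[
1|2|321|32-1|2|331|22\qquad\text{and}\qquad 1|2|322|31-1|2|332|21
\]
are highest weight vectors in $\V_\beta$, where the bars separate the blocks of $\alpha$. This corrects the value $1$ given in \cite[Example 5.7(b)]{CKNO}.
\end{example}

\section{A tableau rule for $\Ext^1_{H_n(0)}(\V_\alpha,\V_\theta)$}\label{sec:ext}

We keep the notation of Section~\ref{sec:hom}.

\begin{definition}
An immaculate tableau of shape $\theta$ and content $\alpha$ has \emph{degree $1$} if, for some $1\le r<k$, its first column consists of the elements of $[\ell+1]\setminus\{r+1\}$, its row $r$ contains $r+1$, and
\[
k>d_{\ell+2}>d_{\ell+3}>\dots>d_L .
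\]
\end{definition}

\begin{theorem}[proved in Subsection~\ref{sub:ext}]\label{thm:ext}
The dimension of $\Ext^1(\V_\alpha,\V_\theta)$ is the number of immaculate tableaux of shape $\theta$, content $\alpha$, and degree $1$.
\end{theorem}

\begin{example}
For $\alpha=(1^4,4)$ and $\beta=(2,1,2,3)$, the tableaux of degree $1$ are $12/3/45/555$ and $15/2/34/555$. Here $\V_\alpha=\F_\alpha$ is simple, and the dimension $2$ agrees with \cite[Example 4.4]{CKNO}.
\end{example}

A module $M$ is \emph{rigid} if $\Ext^1(M,M)=0$. The two rules produce many rigid modules.

\begin{corollary}
Let $\alpha$ and $\beta$ be compositions of $n$, of lengths $L$ and $\ell$.
\begin{enumerate}
\item[(a)] If $L\le\ell$, then $\Ext^1(\V_\alpha,\V_\beta)=0$, and $\dim\Hom(\V_\alpha,\V_\beta)$ is the number of all immaculate tableaux of shape $\beta$ and content $\alpha$. In particular, the direct sum of the $\binom{n-1}{\ell-1}$ modules $\V_\beta$ with $\beta$ of length $\ell$ is rigid.
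\item[(b)] We have $\Ext^1(\V_\alpha,\V_\beta)=0$ for all $\alpha$ if and only if at most one part of $\beta$ exceeds $1$.
\item[(c)] Let $\ell\ge2$. The $H_{2\ell}(0)$-modules filtered by $\V_{(1^\ell,\ell)}$ and $\V_{(2^\ell)}$ form an exact category equivalent to the category of finite-dimensional representations of the Kronecker quiver with $\ell-1$ arrows. For $\ell\ge3$ it contains infinitely many indecomposable rigid modules.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) If $L<\ell$ there is no tableau. If $L=\ell$, every tableau has degree $0$ and none has degree $1$.

(b) A tableau of degree $1$ needs $\beta_r>1$ for some $r<k$. Given such an $r$, put $r$ in the first box of row $r$, fill each row $j<r$ with $j$, and fill the remaining boxes of each row $j\ge r$ with $j+1$. This tableau has degree $1$.

(c) Put $X=\V_{(1^\ell,\ell)}$ and $Y=\V_{(2^\ell)}$. By the two theorems, $X$ and $Y$ are rigid with scalar endomorphisms, there are no nonzero maps between them, $\Ext^1(Y,X)=0$, and $\dim\Ext^1(X,Y)=\ell-1$. Every module filtered by $X$ and $Y$ is therefore an extension $0\to Y^b\to M\to X^a\to0$, described by $\ell-1$ linear maps $\mathbb C^a\to\mathbb C^b$. Homomorphisms are the pairs of matrices intertwining these maps. The category is closed under extensions, so the indecomposable preprojective representations give rigid modules.
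\end{proof}

\section{$\Ext^i_{H_n(0)}$ between induction products for $i=0,1$}\label{sec:prod}

Write $\boxtimes$ for the induction product. For modules $M$ and $N$, put
\[
E(M,N)=\dim\Hom(M,N)+t\dim\Ext^1(M,N)\in\mathbb Z[t]/(t^2),
\]
with $E(M,N)=0$ if they are modules over $0$-Hecke algebras of different sizes.

Cut a basis word of $\V_\theta$ into $p$ consecutive factors, possibly empty. The content of each factor gives a skew shape, in which the rows that start in the first column are those whose positive letter first occurs in that factor. We renumber the rows accordingly. A sequence $(\theta^{(1)},\dots,\theta^{(p)})$ arising in this way is a \emph{$p$-layering} of $\theta$. Layerings are counted by their sequences of contents.

\begin{theorem}\label{thm:prod}
\begin{enumerate}
\item[(a)] For skew shapes $(\mu;\alpha)$ and $\theta$,
\[
E(\V_{(\mu;\alpha)},\V_\theta)=\sum \kappa(\theta^{(1)},\mu)\,E(\V_\alpha,\V_{\theta^{(2)}}).
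\]
The sum is over the $2$-layerings of $\theta$, and $\kappa(\theta^{(1)},\mu)$ is the number of immaculate tableaux of shape $\theta^{(1)}$ and content $\mu$.
\item[(b)] For skew shapes $\eta_1,\dots,\eta_p$ and $\theta_1,\dots,\theta_q$,
\[
E(\V_{\eta_1}\boxtimes\dots\boxtimes\V_{\eta_p},\ \V_{\theta_1}\boxtimes\dots\boxtimes\V_{\theta_q})
=\sum\prod_{a=1}^p\prod_{b=1}^q E\bigl(\V_{\eta_a^{(q+1-b)}},\V_{\theta_b^{(a)}}\bigr).
\]
The sum is over all choices of a $q$-layering of each $\eta_a$ and a $p$-layering of each $\theta_b$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:gen}, each $\V_\theta$ is a quotient of some $\M_\gamma$ by relations $e_iv_\gamma=0$. Induction is exact and $\M_\gamma\boxtimes\M_{\gamma'}\cong\M_{\gamma\cdot\gamma'}$. So a product of modules $\V_{\theta_b}$ is the word module on the juxtaposed alphabets, with the conditions of each factor imposed on its own letters. In particular $\V_{(\mu;\alpha)}\cong\M_\mu\boxtimes\V_\alpha$.

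Restrict $\boxtimes_b\V_{\theta_b}$ to a parabolic subalgebra with $p$ blocks, and group the basis words by their contents on the blocks. The restriction is then the direct sum of the modules $\bigotimes_a\bigl(\boxtimes_b\V_{\theta_b^{(a)}}\bigr)$ over the $p$-layerings of the appropriate sizes. Now (a) follows from Frobenius reciprocity for $\Ext$, since $\M_\mu$ is projective and $\dim\V_{\theta^{(1)}}[\mu]=\kappa(\theta^{(1)},\mu)$.

For (b) we also need that $N_1\boxtimes\dots\boxtimes N_q$ is coinduced from $N_q\otimes\dots\otimes N_1$; compare \cite{SY}. Let $H'$ be a parabolic subalgebra and let $D$ denote linear duality. As $H$ is free over $H'$,
\[
\Hom_{H'}(H,DH'\otimes_{H'}N)\cong DH\otimes_{H'}N .
\]
Tensoring with the dual of a Frobenius algebra twists by its Nakayama automorphism, and twisting by the involution $\phi$ reverses the order of an induction product. This gives the assertion. Now apply Frobenius reciprocity in the first argument and then in the second, using the restriction formula and the K\"unneth formula each time.
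\end{proof}

\section{Proof of Theorems}\label{sec:proofs}

\subsection{Three lemmas}
Let $\nu$ be a content and $\ell\ge0$. Let $P_{\nu,\ell}$ be spanned by the words consisting of letters of content $\nu$ and $\ell$ copies of a symbol $*$, which is larger than all letters. The generator $\pi_i$ sorts as before, except that it kills a word with stars in both positions $i$ and $i+1$. This is the quotient of $\M_{(\nu,1^\ell)}$ by the words whose $\ell$ largest letters are not in increasing order. Note that $P_{\nu,0}=\M_\nu$.

\begin{lemma}\label{lem:count}
The module $P_{\nu,\ell}$ is injective. For a word module $Y$, the dimension of $\Hom(Y,P_{\nu,\ell})$ is the number of basis words of $Y$ of the following form: a strictly increasing word of length $\ell$, followed by weakly decreasing words $u_a$ of lengths $\nu_a$, where $a$ runs through the letters in decreasing order.
\end{lemma}

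\begin{proof}
The increasing word generates $P_{\nu,\ell}$. The generators inside the blocks of $\nu$ fix it, and those inside the block of stars kill it. By comparing dimensions, $P_{\nu,\ell}$ is induced from this one-dimensional module of a parabolic subalgebra. That module is projective, because $\F_{(m)}$ and $\F_{(1^m)}$ are. So $P_{\nu,\ell}$ is projective, hence injective.

By Frobenius reciprocity, $P_{\nu,\ell}$ is the direct sum of those $\bP_\delta$ for which $\set(\delta)$ contains every generator index inside the block of stars and none inside the other blocks. Now use \eqref{eq:inj} and the description of the composition factors of $Y$.
\end{proof}

In the next two lemmas, $\gamma=(\gamma_1,\dots,\gamma_L)$ is a weak composition, $0\le t\le L$, and $\gamma_j>0$ for $j>t$. We put $\max\emptyset=-\infty$.

\begin{lemma}\label{lem:kernel}
\begin{enumerate}
\item[(a)] The common kernel of the $e_i$, $t<i<L$, on $\M_\nu[\gamma]$ has dimension equal to the number of arrays with $\max B_{t+1}>\dots>\max B_L$.
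\item[(b)] Let $1\le s\le t<L$. The subspace on which $e_{[s,t]}$ also vanishes has dimension equal to the number of arrays with
\[
\max(B_s\cup\dots\cup B_t)>\max B_{t+1}>\dots>\max B_L .
\]
\end{enumerate}
Both statements remain true on the span of the arrays satisfying any given condition on the first $t$ columns in \textup{(a)}, or on the first $s-1$ columns in \textup{(b)}.
\end{lemma}

\begin{proof}
The space in question is $\Hom(Y,\M_\nu)$, where $Y$ is the quotient of $\M_\gamma$ by the relations $e_iv_\gamma=0$ for $i>t$ and, in (b), $e_{[s,t]}v_\gamma=0$. By Lemma~\ref{lem:gen}, $Y$ is a word module. In its basis words some $i$ precedes the first $i+1$ for each $i>t$, and in (b) some letter of $[s,t]$ precedes the first $t+1$.

Apply Lemma~\ref{lem:count} with $\ell=0$. Encode a word with factors $u_a$ by the array in which $B_j$ contains $a$ as often as $u_a$ contains $j$. For $i<j$, some $i$ precedes the first $j$ exactly when $\max B_i>\max B_j$. This gives both counts.

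For the last assertion, fix the initial columns, which the operators do not touch, and apply the result to the remaining columns and letters.
\end{proof}

\begin{lemma}\label{lem:drag}
Let $k$ be the largest letter occurring in $\nu$, and let $1\le s\le t<L$. Suppose that $y\in\M_\nu[\gamma]$ is killed by $e_i$ for all $t<i<L$, and put $z=e_{[s,t]}y$. If every term $B$ of $z$ has $k\notin B_s$ and has $k\in B_j$ for some $j>s$, then $z=0$.
\end{lemma}

\begin{proof}
Clearly $e_ie_j=e_je_i$ for $|i-j|\ge2$. If $t+2\le L$, we also have
\begin{equation}\label{eq:serre}
e_{[s,t+1]}\,e_{[s,t]}=e_{[s,t]}\,e_{[s,t+1]}\qquad\text{on }\M_\nu[\gamma].
\end{equation}
Indeed, on either side column $t+1$, which is nonempty, receives $\max B_{t+2}$ and passes on the two largest letters of $B_{t+1}\cup\{\max B_{t+2}\}$. Each of the columns $t,\dots,s+1$ receives two letters. In whichever order they arrive, it passes on the two largest among them and its own letters. This proves \eqref{eq:serre}.

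Suppose $z\ne0$. In each term $B$ of $z$, the largest letter of $B_s\cup\dots\cup B_{t+1}$ occurs in $B_s$. So $k$ occurs in none of these columns. Let $j\ge t+2$ be least such that some term has $k\in B_j$. Put
\[
(e,c)=\begin{cases}(e_{j-1},\,j-1)&\text{if }j>t+2,\\ (e_{[s,t+1]},\,s)&\text{if }j=t+2.\end{cases}
\]
The relations above give $ez=0$.

On a term with $k\in B_j$, the operator $e$ moves one $k$ from column $j$ to column $c$ and changes nothing else. Distinct terms of this kind have distinct images. The image of any other term has no $k$ in column $c$. Hence $ez\ne0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hom}}\label{sub:hom}
Let $\nu_a$ be the number of boxes of row $a$ of $\theta$ outside the first column. Put $P=P_{\nu,\ell}$ and $\V=\V_\theta$.

In a basis word of $\V$, replace the first occurrence of each of $1,\dots,\ell$ by a star. This commutes with every $\pi_i$. Indeed, the first occurrence of a positive letter exceeds the preceding letter. It is at least as large as the following letter, unless that letter is also a first occurrence of a positive letter, in which case $\pi_i$ acts as zero on both sides. We may therefore regard $\V$ as the submodule of $P$ spanned by the words in which each letter $r\ge1$ occurs only after the $r$th star. This is a variant of the map in \cite[Theorem 4.1]{CKNO}. Since $P$ is injective, \eqref{eq:univ} gives an exact sequence
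\begin{equation}\label{eq:les}
0\to K(\V)\to K(P)\to K(P/\V)\to\Ext^1(\V_\alpha,\V)\to0 .
\end{equation}

The space $P[\alpha]$ has a basis of pairs $(S,B)$. Here $S=\{S(1)<\dots<S(\ell)\}\subseteq[L]$ is the set of blocks that begin with a star, and $B$ is an array of content $\nu$ and weight $\alpha-\one_S$, where $\one_S$ is the indicator vector. Call an array \emph{$S$-admissible} if each letter $r\ge1$ occurs only in columns $j\ge S(r)$. The admissible pairs form a basis of $\V[\alpha]$.

Admissible pairs correspond to immaculate tableaux of shape $\theta$ and content $\alpha$. The set $S$ is the first column, and $B_j$ lists the rows of the other entries equal to $j$. In particular $d_j=\max B_j$ for $j\notin S$.

Write a vector of $P[\alpha]$ as $x=\sum_S(S,x_S)$ with $x_S\in\M_\nu[\alpha-\one_S]$. If $i\in S$ and $i+1\notin S$, let $S^{+i}$ be obtained by replacing $i$ with $i+1$. Then
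\begin{equation}\label{eq:action}
e_ix=\sum_{i\in S,\ i+1\notin S}(S,\ e_ix_S+x_{S^{+i}})+\sum_{i,\,i+1\notin S}(S,\ e_ix_S).
\end{equation}

\begin{lemma}\label{lem:lift}
If $L\ge\ell$, then $x\mapsto x_{[\ell]}$ is an isomorphism
\[
K(P)\cong\{u\in\M_\nu[\alpha-\one_{[\ell]}]: e_iu=0\text{ for }\ell<i<L\}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:action} the map is well defined, and $x_{S^{+i}}=-e_ix_S$ for $x\in K(P)$. So the map is injective.

A basis word of $\V_\alpha$ whose first $\ell$ letters increase strictly must begin with $12\cdots\ell$. The only condition on the rest of the word is that the first occurrences of $\ell+1,\dots,L$ come in order. By Lemma~\ref{lem:count} and the encoding used in Lemma~\ref{lem:kernel}(a), the two spaces have the same dimension.
\end{proof}

We denote the inverse isomorphism by $u\mapsto\tilde u$.

We first dispose of three cases of both Theorems~\ref{thm:hom} and~\ref{thm:ext}. In none of them is there a tableau of degree $1$.
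\begin{itemize}
\item If $L<\ell$, then $P[\alpha]=0$ and there are no tableaux.
\item If $L=\ell$, then all $e_i$ vanish on $P[\alpha]$. So $K(\V)=\V[\alpha]$ and $K(P)\to K(P/\V)$ is onto. Every tableau has degree $0$.
\item If $L>\ell$ and no part of $\beta$ exceeds $1$, then $\V=P$ and all letters of $\nu$ are less than $k=1$. Lemmas~\ref{lem:lift} and~\ref{lem:kernel}(a) give the result.
\end{itemize}
For the rest of the section we assume $L>\ell$ and $\beta_k>1$. Then $k$ is the largest letter of $\nu$, and admissibility depends only on $S(1),\dots,S(k)$. Put
\[
S_r=[\ell+1]\setminus\{r\}\quad(1\le r\le\ell+1),\qquad\text{so that } S_{\ell+1}=[\ell].
\]

Let $U$ be the space of those vectors $u$ in Lemma~\ref{lem:lift} whose terms are all $[\ell]$-admissible. For $u\in U$ we have $\tilde u_{S_k}=\pm e_{[k,\ell]}u$.

\begin{lemma}\label{lem:equiv}
For $u\in U$, the following are equivalent:
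\begin{enumerate}
\item[(i)] $\tilde u\in\V$;
\item[(ii)] all terms of $\tilde u_{S_k}$ are $S_k$-admissible;
\item[(iii)] $e_{[k,\ell]}u=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (i) implies (ii). In an $S_k$-admissible array every $k$ lies to the right of column $k$, so (ii) implies (iii) by Lemma~\ref{lem:drag}.

Assume (iii). A set $S$ with $S(k)>k$ is reached from $S_k$ by moves $S\mapsto S^{+i}$, so $\tilde u_S=0$. A set with $S(k)=k$ is reached from $[\ell]$ by moves with $i>k$. The corresponding operators do not change the first $k$ columns, so the terms of $\tilde u_S$ are $S$-admissible.
\end{proof}

Thus $K(\V)$ is isomorphic to the kernel of $e_{[k,\ell]}$ on $U$. Being $[\ell]$-admissible is a condition on the first $k-1$ columns. By Lemma~\ref{lem:kernel}(b), $\dim K(\V)$ is therefore the number of $[\ell]$-admissible arrays with
\[
\max(B_k\cup\dots\cup B_\ell)>\max B_{\ell+1}>\dots>\max B_L .
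\]
The largest letter $k$ occurs in some column $j\ge k$, so this condition is equivalent to $k>\max B_{\ell+1}>\dots>\max B_L$. These arrays correspond to the tableaux of degree $0$, and Theorem~\ref{thm:hom} follows. \qed

\subsection{Proof of Theorem~\ref{thm:ext}}\label{sub:ext}
Let $\overline K$ be the image of $K(P)$ in $K(P/\V)$. By \eqref{eq:les} it suffices to find a complement to $\overline K$ and compute its dimension.

Represent each $x\in K(P/\V)$ so that no term of any $x_S$ is $S$-admissible. Moving a letter to the left cannot make an inadmissible array admissible. So \eqref{eq:action} gives
\begin{align}
&e_ix_S+x_{S^{+i}}\text{ has only $S$-admissible terms}&&(i\in S,\ i+1\notin S),\label{eq:A}\\
&e_ix_S=0&&(i,\ i+1\notin S).\label{eq:B}
\end{align}
For $0\le r\le\ell$, put
\[
Z_r=\{x\in K(P/\V): x_{S_j}=0\text{ for }r<j\le\ell+1\}.
\]
For $r\ge1$, the map $x\mapsto y=x_{S_r}$ on $Z_r$ has kernel $Z_{r-1}$. Since $S_r=S_{r+1}^{+r}$, conditions \eqref{eq:A} and \eqref{eq:B} show that
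\begin{equation}\label{eq:lead}
\begin{gathered}
\text{each term $B$ of $y$ is $S_{r+1}$-admissible and has $r\in B_r$,}\\
\text{and }e_iy=0\text{ for }\ell+1<i<L.
\end{gathered}
\end{equation}
No letter exceeds $k$, so $Z_\ell=Z_k$. Moreover, by \eqref{eq:B} and Lemma~\ref{lem:lift}, the component $x_{[\ell]}$ of any $x\in K(P/\V)$ can be removed by subtracting an element of $\overline K$. Hence
\begin{equation}\label{eq:sum}
K(P/\V)=\overline K+Z_k .
\end{equation}

\medskip\noindent
\emph{Step 1: $Z_0=0$. Moreover, if $x\in Z_{k-1}$, then in every term of every $x_S$ the letter $k$ occurs only in columns $j\ge S(k)$.}

For $q\in\{1,k\}$, let $N_q\subseteq P$ be spanned by the words in which each letter $r\ge q$ occurs only after the $r$th star. It is a submodule, since the generators move stars only to the left, and $N_1=\V$. Both assertions follow once we show that a nonzero $x\in K(P/N_q)$ has $x_{S_r}\ne0$ for some $r\ge q$. In this step admissibility refers only to the letters $r\ge q$. With that convention, \eqref{eq:A} and \eqref{eq:B} hold in $P/N_q$.

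Choose $S$ with $x_S\neq0$ and with the sum of its elements minimal. If $S=[\ell]$ we are done. Otherwise there is an $r$ such that $S(r)-1$ is positive and not in $S$. Let $S'$ be obtained by lowering $S(r)$ by one. Then $x_{S'}=0$, so by \eqref{eq:A} every term $B$ of $x_S$ is $S'$-admissible. It is not $S$-admissible. Hence $r\ge q$, the letter $r$ occurs in column $S(r)-1$, and this is the only failure of $S$-admissibility.

It follows that $r$ is unique, so that
\[
S=[r-1]\cup[S(r),S(r)+\ell-r].
\]
It also follows that $r$ is the largest letter in column $S(r)-1$ of every term. If $S(r)\ge r+2$, then $e_{S(r)-2}$ moves the letter $r$ in every term and so does not kill $x_S$, contrary to \eqref{eq:B}. Therefore $S=S_r$.

\medskip\noindent
\emph{Step 2: a component of $x$ determined by $y$.}

Suppose $L\ge\ell+2$. Let $1\le r\le k$, $x\in Z_r$ and $y=x_{S_r}$. The set $T=[\ell+2]\setminus\{r,k+1\}$ is reached from $S_r$ by the moves $S\mapsto S^{+i}$ with $i=\ell+1,\ell,\dots,k+1$. An array with $r\in B_r$ is inadmissible for every set met on the way, and the operators $e_i$ with $i>k$ do not change $B_r$. By \eqref{eq:A},
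\begin{equation}\label{eq:part}
\text{the part of $x_T$ supported on arrays with $r\in B_r$ equals }\pm e_{[k+1,\ell+1]}y .
\end{equation}

\medskip\noindent
\emph{Step 3: $K(P/\V)=\overline K\oplus Z_{k-1}$.}

The space $\overline K\cap Z_k=\overline K\cap Z_\ell$ consists of the classes of the vectors $\tilde u$ with $u\in U$. Its dimension is $c=\dim U-\dim K(\V)$. By Lemma~\ref{lem:kernel}(a) and Theorem~\ref{thm:hom}, $c$ is the number of $[\ell]$-admissible arrays of weight $\alpha-\one_{[\ell]}$ with
\[
k=\max B_{\ell+1}>\max B_{\ell+2}>\dots>\max B_L .
\]
Move one $k$ from column $\ell+1$ to column $k$. We see that $c$ also counts the $S_{k+1}$-admissible arrays of weight $\alpha-\one_{S_k}$ with
\begin{equation}\label{eq:c}
k\in B_k\quad\text{and}\quad k>\max B_{\ell+2}>\dots>\max B_L .
\end{equation}
By Lemma~\ref{lem:equiv}, $\overline K\cap Z_{k-1}=0$. In view of \eqref{eq:sum}, it remains to prove $\dim Z_k/Z_{k-1}\le c$.

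If $L=\ell+1$, this is immediate from \eqref{eq:lead}. If $\nu_k=1$, it follows from \eqref{eq:lead} and Lemma~\ref{lem:kernel}(a), because the only $k$ lies in column $k$.

Suppose that $L\ge\ell+2$ and $\nu_k\ge2$. Take $x\in Z_k$ and $y=x_{S_k}$, and let $y'$ be obtained by deleting one $k$ from column $k$ of each term of $y$. In Step 2 we now have $k,k+1\notin T$, so $e_kx_T=0$ by \eqref{eq:B}. An array with at least two letters $k$ in column $k$ can be the image under $e_k$ only of arrays with $k\in B_k$. By \eqref{eq:part}, no term of $e_{[k,\ell+1]}y'$ has $k$ in column $k$. Every term has $k$ in a later column, by admissibility and because $\nu_k\ge2$. Lemma~\ref{lem:drag} gives $e_{[k,\ell+1]}y'=0$.

By Lemma~\ref{lem:kernel}(b), $\dim Z_k/Z_{k-1}$ is at most the number of $S_{k+1}$-admissible arrays $B'$, of the content and weight of $y'$, with
\[
\max(B'_k\cup\dots\cup B'_{\ell+1})>\max B'_{\ell+2}>\dots>\max B'_L .
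\]
Restoring the deleted $k$ turns each of them into an array satisfying \eqref{eq:c}. This proves the bound.

\medskip\noindent
\emph{Step 4: for $1\le r<k$, the image of $x\mapsto x_{S_r}$ on $Z_r$ consists of the vectors $y$ that satisfy \eqref{eq:lead} and}
\begin{equation}\label{eq:extra}
e_{[k+1,\ell+1]}y=0 .
\end{equation}
The last condition is omitted if $L=\ell+1$.

To see that \eqref{eq:extra} is necessary, note that $T(k)=k+2$ in Step 2. By Step 1 and \eqref{eq:part}, every $k$ in every term of $e_{[k+1,\ell+1]}y$ lies to the right of column $k+1$. Now Lemma~\ref{lem:drag} applies.

Conversely, let $y$ satisfy \eqref{eq:lead} and \eqref{eq:extra}. For each value of the first $k$ columns, apply Lemma~\ref{lem:lift} to the composition $(\alpha_{k+1},\dots,\alpha_L)$, the remaining letters, and $\ell-k+1$ stars. Summing the results, we obtain $x^{(r)}\in P[\alpha]$, supported on sets $S$ with $S\cap[k]=[k]\setminus\{r\}$, such that
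\[
x^{(r)}_{S_r}=y\qquad\text{and}\qquad e_ix^{(r)}=0\quad(i>k).
\]
By \eqref{eq:extra}, all sets in its support contain $k+1$. For $j=r-1,\dots,1$ define
\[
x^{(j)}=-\sum_S\bigl(S^{+j},\,e_jx^{(j+1)}_S\bigr),\qquad\text{and put}\qquad x=x^{(1)}+\dots+x^{(r)}.
\]

Each $x^{(j)}$ is killed by the $e_i$ with $i>k$, since its construction from $x^{(r)}$ changes only blocks numbered less than $k$. Its support consists of sets with $S\cap[k+1]=[k+1]\setminus\{j\}$. Hence it is also killed by every $e_i$ with $i\le k$ and $i\ne j-1,j$. By \eqref{eq:action}, $e_j(x^{(j)}+x^{(j+1)})=0$ for $j<r$.

Thus $e_ix=0$ for $i\ne r$, and $e_rx=e_rx^{(r)}$. The latter vector is obtained from $x^{(r)}$ by moving the $r$th star from block $r+1$ to block $r$. Its arrays have the same first $k$ columns as terms of $y$, which are $S_{r+1}$-admissible. So $e_rx\in\V$. The class of $x$ therefore lies in $Z_r$, and its $S_r$-component is $y$.

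\medskip\noindent
\emph{Step 5: the count.}

Let $1\le r<k$. The conditions on the terms in \eqref{eq:lead} concern only the first $k$ columns, and they force every $k$ to lie to the right of column $k$. By Step 4 and Lemma~\ref{lem:kernel}(b), $\dim Z_r/Z_{r-1}$ is the number of $S_{r+1}$-admissible arrays of weight $\alpha-\one_{S_r}$ with
\[
r\in B_r\quad\text{and}\quad k>\max B_{\ell+2}>\dots>\max B_L .
\]
Move one $r$ from column $r$ to column $r+1$. This is a bijection onto the $S_{r+1}$-admissible arrays of weight $\alpha-\one_{S_{r+1}}$ that have $r\in B_{r+1}$ and satisfy the same inequalities. These are the tableaux of degree $1$ with first column $[\ell+1]\setminus\{r+1\}$.

By \eqref{eq:les} and Step 3, $\Ext^1(\V_\alpha,\V)\cong Z_{k-1}$, and $Z_0=0$ by Step 1. Summing over $r$ proves Theorem~\ref{thm:ext}. \qed

\section{Further avenues}

(a) We have not determined $\Ext^i(\V_\alpha,\V_\beta)$ for $i\ge2$. Assigning further degrees to immaculate tableaux cannot suffice. The module $\V_{(1,2)}=\F_{(1,2)}$ is its own second syzygy, so it has self-extensions in every even degree, while there is only one tableau of shape and content $(1,2)$.

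(b) By \eqref{eq:univ}, the maps from $\V_\alpha$ to any module are its highest weight vectors. It would be useful to count these vectors in the modules for extended Schur functions and quasisymmetric Schur functions. Our argument uses the fact that an immaculate tableau has only one strictly increasing column, and it does not apply to those modules as it stands.

\end{document}
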